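\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sharp Limits on Thermal Convection Driven by a Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dilute gas creeps along an unevenly heated wall with velocity $-Cq/p$, where $q$ is the heat flux and $p$ the pressure. Using the linearized Boltzmann equation for hard disks and spheres, we determine how $C$ can vary over all isotropic walls that obey detailed balance. Every real value occurs, in an exact solution. The largest $|C|$ compatible with a given slip length grows as the square root of that length, and we identify the prefactor. The fastest convection in a closed slot therefore exceeds $q/p$ by a factor proportional to the inverse square root of the Knudsen number.
\end{abstract}

\maketitle

A wall whose temperature varies along its surface sets a gas in motion even without gravity. Ibsen, Soto and Cordero \cite{ISC} observed the resulting rolls in molecular dynamics simulations of hard disks. They argued heuristically that the velocity next to a fully thermalizing wall is
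\begin{equation}
u=-C\,\frac{q}{p}, \label{law}
\end{equation}
with $q$ the heat flux along the wall, $p$ the pressure and $C=1/8$. This is Maxwell's thermal creep \cite{Maxwell}. We define $u$, as is customary, by extrapolating the bulk flow to the wall. Numerical solutions then give $C\simeq0.27$ for hard spheres at a diffuse wall \cite{OSA}. For such walls the flow has also been constructed rigorously in several regimes \cite{CCLS,EGMW,WC}.

Real walls thermalize only in part, and in \cite{ISC} this was expected to reduce the effect. For general scattering laws there are variational approximations \cite{KK} and convergent-looking moment approximations \cite{LY}, and the Cercignani-Lampis law has been treated numerically \cite{Siewert}. These give coefficients of order one. Reversed creep has been found numerically with velocity dependent accommodation \cite{MS} and with a wall potential \cite{potential}. In liquids, interfacial flows are amplified in proportion to the slip length \cite{AB,FMJ}. To our knowledge it has not been determined which values of $C$ a wall can produce in a gas, or how fast a convection it can drive.

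Here we answer both questions. The mechanism is simple. A gas that carries heat and drifts with velocity $u$ departs from equilibrium by $qA+uv_y$, where $A$ is the Chapman-Enskog function. A wall that conserves $A-Cv_y$ at every impact cannot tell this state from equilibrium when $u=-Cq$. For large $C$ such a wall changes $v_y$ by amounts of order $1/C$, so its friction is of order $1/C^2$. We shall prove that no wall does better.

Consider hard spheres in dimension $d\ge2$, filling the region $x>0$. We write $\vec v=(v_x,\vec v_t)$ and $w=|\vec v|$, and take $y$ along the wall. The mass, the Boltzmann constant and the reference temperature and density are one, and $\langle\cdot\rangle$ is the average over the standard Maxwellian $M$. The distribution is $1+f$ times the Maxwellian at rest with the wall temperature $T(y)$ and pressure $p(y)$. To first order in the gradients,
\begin{equation}
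v_x\partial_xf+Lf=-Q\,T'-v_y\,p',\qquad Q=\tfrac12v_y(w^2-d-2). \label{boltz}
\end{equation}
All our results concern this equation. By isotropy, the gradients excite only functions equal to $v_y$ times a function of $v_x$ and $|\vec v_t|$, and we stay in this class.

We use the following known properties of the collision operator \cite{Cerc,LS,Mouhot}. It has the form $L=\nu-K$, with $\nu$ between two positive multiples of $1+w$ and $K/\nu$ compact for the norm $\|f\|_\nu^2=\langle\nu f^2\rangle$. It is symmetric and nonnegative, and in our class it annihilates only multiples of $v_y$. On the subspace $\langle v_yf\rangle=0$, where we take its inverse, $\langle fLf\rangle$ is equivalent to $\|f\|_\nu^2$ and hence $\langle fL^{-1}f\rangle$ to $\langle f^2/\nu\rangle$. The conductivity, the viscosity and the Chapman-Enskog functions are
\[
\kappa=\langle QL^{-1}Q\rangle,\quad \eta=\langle v_xv_yB\rangle,\quad
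A=\kappa^{-1}L^{-1}Q=v_y\,a(w),\quad B=L^{-1}(v_xv_y),
\]
and $q=-\kappa T'$. The function $a$ is not constant, because $A\neq0$ and $\langle v_yA\rangle=0$. Our unit of length is the mean free path $\ell=\sqrt{\eta\kappa T}/p$, so that $\eta\kappa=1$. We restore $\ell$ and $p$ when stating results.

Label each incident particle by the mirror image of its velocity. In equilibrium, incident and emitted velocities then have the same law $\mu\propto v_xM\,d\vec v$ on $v_x>0$. A {\em wall} is a joint law $\pi$ of these two velocities that has marginals $\mu$, is invariant under tangential rotations and reflections, and is symmetric under their exchange. The last condition is detailed balance. The conditional expectation $R$ defined by $\pi$ is a symmetric contraction on the Hilbert space $\mathcal H$ with product
\[
(f,g)=2\kappa\int_{v_x>0}v_x\,fg\,M\,d\vec v ,
\]
in which $(B,v_y)=1$. If $f^+$ and $f^-$ are the parts of $f(0,\vec v)$ even and odd in $v_x$, the boundary condition is
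\begin{equation}
f^++f^-=R\,(f^+-f^-). \label{wall}
\end{equation}
We call a wall {\em frictionless} if $Rv_y=v_y$. The mean square change of $v_y$ is proportional to $(v_y,(1-R)v_y)$, so such a wall preserves $\vec v_t$ at each impact. It may still change $v_x$.

At uniform pressure and bulk shear rate $s$ we seek solutions
\begin{equation}
f=qA+s\,(xv_y-B)+\phi. \label{ansatz}
\end{equation}
Here $\phi$ is a {\em layer}: it solves $v_x\partial_x\phi+L\phi=0$, and $\int\|\phi-uv_y\|_\nu^2\,dx<\infty$ for some constant $u$. For a wall with friction the solution will be shown to exist and be unique, and
\[
u=\zeta s-Cq/p
\]
defines the slip length $\zeta$ and the creep coefficient $C$. For $s=0$, the heat flux missing from the layer defines a further length $\delta$,
\[
q\,\delta=\int_0^\infty\big(q-\langle Qf\rangle\big)\,dx ,
\]
which makes sense for frictionless walls too. Let $C_0$ and $\delta_0$ be the values for the wall that reverses every velocity, and let $\delta_*$ be the maximum of $\delta$ over frictionless walls. These three constants depend only on the gas, and $0<\delta_*\le\delta_0<\infty$.

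Our results for walls with friction are the following.

{\bf (i)} Every real number is the creep coefficient of an explicit wall, at which there is no Knudsen layer. Every real number is also the creep coefficient of a wall that re-emits a positive fraction of the particles diffusely.

{\bf (ii)} Every wall has $\zeta\ge0$, $\delta\ge0$ and
\begin{equation}
(C-C_0)^2\le\frac{\zeta\,(\delta_0-\delta)}{\ell^2}\le\frac{\zeta\,\delta_0}{\ell^2}. \label{bound}
\end{equation}

{\bf (iii)} The least slip length of a wall with creep coefficient $C$ is
\begin{equation}
\zeta_{\min}(C)=\big(1+o(1)\big)\,\frac{\ell^2C^2}{\delta_*}\qquad(C\to\pm\infty). \label{sharp}
\end{equation}
All slip lengths above a threshold with this same asymptotic form occur.

{\bf (iv)} Place two equal walls a distance $h$ apart and fix $p'$ by requiring zero net flux, as in the middle of a long closed box. For large $h$ the velocity profile of the symmetric solution is a parabola of zero mean. The root mean square error is $O(\sqrt{\ell/h})\,|q|/p$, uniformly over all walls. The value $U_0$ of the parabola at the walls satisfies, for either sign,
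\begin{equation}
\sup_{\text{walls}}\,(\pm U_0)=\big(1+o(1)\big)\sqrt{\frac{\delta_*h}{24\,\ell^2}}\;\frac{|q|}{p}\qquad(h/\ell\to\infty). \label{slot}
\end{equation}

We first reduce the gas to an operator acting at the wall. A thermodynamic argument then bounds the creep from above, and a kinetic construction attains the bound. Constants that depend only on the gas are denoted by $c$.

\bigskip

\noindent{\sc Knudsen Layer:} \ The existence of layers is classical \cite{BCN}. We need some quantitative properties, which we derive by the even-parity variational method of transport theory \cite{Vlad}. We work on $0<x<h/2$ with $2\le h\le\infty$. For finite $h$, a layer is also required to be even in $v_x$ at $x=h/2$.

We claim that each $g\in\mathcal H$ is the value $\phi^+$ of exactly one layer, and that
\begin{equation}
\phi^-=\Lambda_hg,\qquad \phi=(B,g)\,v_y+\chi,\qquad
\langle v_xB\chi\rangle=0,\qquad \int\|\chi\|_\nu^2\,dx\le c\,(g,\Lambda_hg). \label{layer}
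\end{equation}
The operator $\Lambda_h$ is bounded and symmetric, $\Lambda_hv_y=0$, and $(g,\Lambda_hg)\ge(g,g)/c$ when $(B,g)=0$.

Let $Y$ be the space of functions $\psi$, even in $v_x$, with $\langle v_xB\psi\rangle=0$ for all $x$ and with finite energy
\[
\mathcal E(\psi)=\kappa\int_0^{h/2}\Big[\langle\psi L\psi\rangle+\big\langle (v_x\partial_x\psi)\,L^{-1}(v_x\partial_x\psi)\big\rangle\Big]dx .
\]
The constraint bounds the $v_y$ component of $\psi$ by the remaining part. Therefore $\mathcal E$ is equivalent on $Y$ to $\int\langle\nu\psi^2+(v_x\partial_x\psi)^2/\nu\rangle\,dx$, uniformly in $h$. Integrating $|v_x|\,\partial_x[(1-x)_+\psi^2]$ gives $(\psi(0),\psi(0))\le c\,\mathcal E(\psi)$.

Conversely, let $(B,g)=0$, and put $\psi_1=g\,e^{-\nu x/|v_x|}$. Then $\psi_1-\kappa\langle v_xB\psi_1\rangle v_y$ belongs to $Y$, equals $g$ at $x=0$, and has energy at most $c\,(g,g)$. Hence $\mathcal E$ has a unique minimizer $\chi_e$ in $Y$ with boundary value $g$, and the minimum is equivalent to $(g,g)$.

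Functions $m(x)v_y$ are $\mathcal E$-orthogonal to $Y$, because $Lv_y=0$ and $\partial_x\langle v_xB\psi\rangle=0$. Thus $\chi_e$ is stationary under all even variations that vanish at $x=0$. With $\chi_o=-L^{-1}v_x\partial_x\chi_e$, the Euler equation and the natural boundary condition say that $\chi=\chi_e+\chi_o$ is a layer. Integration by parts shows that the $\mathcal E$-product of $\chi_e$ with any even $\psi$ is $(\chi_o(0),\psi(0))$. Adding the constant layers $uv_y$, we obtain (\ref{layer}) and the stated properties of $\Lambda_h$.

For uniqueness, note that every layer satisfies $\kappa\int\langle\phi L\phi\rangle\,dx=(\phi^+,\phi^-)$. If $\phi^+=0$, then $\phi$ is a multiple of $v_y$. The equation makes this multiple constant, so it is zero.

We need two more properties of $\Lambda=\Lambda_\infty$. First, restricting a trial function to $(0,h/2)$ gives $\Lambda_h\le\Lambda$. Multiplying the minimizer on $(0,h/2)$ by $(1-2x/h)_+$ gives $\Lambda\le(1+c/h)\Lambda_h$. Therefore
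\begin{equation}
\|\Lambda_h-\Lambda\|\le c/h. \label{conv}
\end{equation}

Second, $1-\Lambda$ is compact. Integrating along incident trajectories,
\[
(1-\Lambda)g=(B,g)\,v_y+\int_0^\infty e^{-\nu x/v_x}\,(K\chi)(x,-v_x,\vec v_t)\,\frac{dx}{v_x}.
\]
By the Schwarz inequality, the squared $\mathcal H$ norm of the integral is at most $c\int\langle(K\chi)^2/\nu\rangle\,dx$. We may thus approximate $K$ by operators of finite rank. For a term of rank one with range $e(\vec v)$, the integral is a Hilbert-Schmidt operator on $L^2(dx)$, with squared norm at most $c\langle e^2/\nu\rangle$. Compactness follows.

\bigskip

\noindent{\sc Thermodynamic Bound:} \ In terms of the incident distribution $i=f^+-f^-$, condition (\ref{wall}) reads $f^\pm=\frac12(R\pm1)\,i$. Any two pairs that obey it satisfy
\begin{equation}
(f^+,\tilde f^-)=-\tfrac14\big(i,(1-R^2)\,\tilde\imath\big). \label{entropy}
\end{equation}
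This expression is symmetric in the two pairs, and $(f^+,f^-)\le0$. These are the familiar reciprocity and entropy production properties of a wall \cite{Waldmann,Takata}.

To treat all walls at once, including the frictionless ones, we introduce
\[
\Gamma=\Lambda+B\,(B,\cdot),\qquad S=(1-\Gamma)(1+\Gamma)^{-1}.
\]
The operator $\Gamma$ is bounded and bounded below by a positive constant, so $\|S\|<1$. Moreover $S$ is compact. For each $j\in\mathcal H$, the equation $f^-=\Gamma f^+-j$ together with (\ref{wall}) has the unique solution
\begin{equation}
f^+=Gj,\qquad G=(1+\Gamma)^{-1}\sum_{n\ge0}(RS)^n\,(1+R). \label{G}
\end{equation}
Since $(j,G\tilde\jmath)=(\Gamma f^+,\tilde f^+)-(f^-,\tilde f^+)$, Eq.~(\ref{entropy}) shows that $G$ is symmetric and nonnegative. A wall enters the problem only through the three numbers
\[
\alpha=(B,GB),\qquad\beta=(B,G\Lambda A),\qquad\gamma=(A,\Lambda A)-(\Lambda A,G\Lambda A).
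\]

These numbers are continuous under weak convergence of $\pi$. Indeed, weak convergence of $\pi$ implies weak operator convergence of $R$, because the marginals are fixed and bounded continuous functions are dense in $L^2(\mu)$. The compactness of $S$ then makes every term of (\ref{G}) converge weakly, and the series converges uniformly in $R$. The set of walls is weakly compact, since it is closed and has fixed marginals.

Taking $j=B$, we find
\[
\alpha=\alpha^2+(f^+,\Lambda f^+)-(f^+,f^-),
\]
so $0\le\alpha\le1$. If $\alpha=1$, then $f^+=v_y$ and $f^-=0$, so the wall is frictionless. Conversely, a frictionless wall has $GB=v_y$, whence $\alpha=1$ and $\beta=0$.

For a solution of the form (\ref{ansatz}), Eq.~(\ref{layer}) gives
\begin{equation}
f^-=\Lambda(f^+-qA)-sB,\qquad u=(B,f^+-qA). \label{gas}
\end{equation}
With $\tau=(B,f^+)$, Eqs.~(\ref{wall}) and (\ref{gas}) are equivalent to
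\[
f^+=G\big[(s+\tau)B+q\Lambda A\big],\qquad \tau=(s+\tau)\,\alpha+q\beta .
\]
For a wall with friction there is exactly one solution, and
\begin{equation}
\zeta=\frac{\alpha}{1-\alpha},\qquad C=(B,A)-\frac{\beta}{1-\alpha}. \label{coeff}
\end{equation}
For a frictionless wall and $s=0$, a solution exists and is unique up to a multiple of $v_y$.

Now take $s=0$ and $q=1$. Integrating $\kappa\,\partial_x\langle v_xA\phi\rangle=-\langle Q\phi\rangle$ and using $\phi^+=f^+-A$, we get
\begin{equation}
\delta=-(A,f^-)=(\phi^+,\Lambda\phi^+)-(f^+,f^-)\ge0. \label{delta}
\end{equation}
Equality requires $f^+=A+uv_y$ and $f^-=0$. Thus $\delta=0$ if and only if $R$ fixes $A+uv_y$ for some $u$.

The reversing wall has $R=-1$ and $G=0$, so $C_0=(B,A)$ and $\delta_0=(A,\Lambda A)$. For any wall, inserting $f^+$ into $-(A,f^-)$ gives $\delta=\gamma-\tau\beta$. Hence $\gamma=\delta$ for frictionless walls, and for all others
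\begin{equation}
\gamma=\delta+\frac{(C-C_0)^2}{1+\zeta}. \label{key}
\end{equation}

The positivity of $G$ gives $\gamma\le\delta_0$ and $\beta^2\le\alpha(\delta_0-\gamma)$. By (\ref{coeff}) and (\ref{key}), the second inequality is $(C-C_0)^2\le\zeta(\delta_0-\delta)$. This proves (ii).

Frictionless walls form the compact set $\alpha=1$, so $\delta_*$ is attained and $\delta_*\le\delta_0$. Consider the wall that keeps $\vec v_t$ and draws $v_x$ afresh. It fixes only functions of $\vec v_t$, and $A+uv_y$ is never such a function because $a$ is not constant. Therefore $\delta_*>0$.

By continuity and compactness, for each $\epsilon>0$ there is $\alpha_1<1$ such that
\begin{equation}
\alpha\ge\alpha_1\quad\Longrightarrow\quad\gamma\le\delta_*+\epsilon. \label{near}
\end{equation}
For $\alpha<\alpha_1$ the slip length is bounded and $\gamma\le\delta_0$. So (\ref{key}) yields, for every wall with friction,
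\begin{equation}
|C|\le c_\epsilon+\sqrt{(\delta_*+\epsilon)\,\zeta}\,. \label{upper}
\end{equation}
This is the lower bound on $\zeta_{\min}$ in (\ref{sharp}).

\bigskip

\noindent{\sc Kinetic Construction:} \ Suppose that a wall with friction conserves the vector $(a(w)-C)\,\vec v_t$ at each impact. Then
\begin{equation}
f=q\,(A-Cv_y) \label{exact}
\end{equation}
solves (\ref{boltz}) and (\ref{wall}) exactly, with $p'=0$. The wall has creep coefficient $C$ and $\delta=0$. Between two such walls, (\ref{exact}) is an exact plug flow at every Knudsen number.

To build these walls, let $b(w)$ be any measurable function and put $\vec k=b(w)\,\vec v_t$. Since $v_x\,dv_x=w\,dw$, the part of $\mu$ on which $b\ne0$ has, in the variables $(w,\vec k)$, the density
\begin{equation}
\rho_b(w,\vec k)=c\,w\,e^{-w^2/2}\,|b(w)|^{1-d}\quad\text{for }|\vec k|<w|b(w)|, \label{rho}
\end{equation}
and zero elsewhere.

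Take $b=a-C$. The wall keeps $\vec k$, draws a new speed $w'$ with density proportional to $\rho_b(w',\vec k)$, and emits the particle with $\vec v_t{}'=\vec k/b(w')$. Particles with $b(w)=0$ are reversed. The law is isotropic. It is symmetric because, given $\vec k\neq0$, the two speeds are independent and equally distributed.

This wall has friction. That is evident if $b$ vanishes on a set of positive measure. Otherwise, conservation of $\vec v_t$ would make $b$ almost everywhere constant on $\{w:w|b(w)|>|\vec k|\}$ for almost every small $\vec k$. Letting $\vec k\to0$ would make $a$ constant, which it is not. This proves the first part of (i).

For the second part, choose two of these walls with coefficients on opposite sides of the desired value, and add a small diffuse fraction to each. By continuity their coefficients remain on opposite sides. Some mixture of the two then has exactly the desired coefficient.

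The walls just built need not minimize the slip length. To reach (\ref{sharp}) we deform a frictionless wall $\pi_*$ with $\delta=\delta_*$, using the acceptance rule of Metropolis {\em et al.} \cite{Metropolis}. Take $b=1-a/C$. Write $\pi_*$ in the variables $z=(w,\vec v_t)$, in which its marginals have the density $\rho_1$ given by (\ref{rho}) with $b\equiv1$. Put $r=\rho_b/\rho_1$ where $\rho_1>0$, and
\[
\pi'(dz,dz')=\min\{1,r(z),r(z')\}\;\pi_*(dz,dz').
\]
This measure is symmetric and isotropic. It conserves the second component of $z$, and its marginals are at most $\rho_b$.

Now read that second component as $\vec k$. That is, divide it by $b(w)$ at fixed speed, for both velocities. The resulting measure has marginals at most $\mu$. Assigning the missing probability to specular reflection gives a wall $\pi_C$ that conserves $(a-C)\,\vec v_t$.

As $|C|\to\infty$ we have $b\to1$, and so $\rho_b\to\rho_1$, almost everywhere. The missing probability is at most $2\int(\rho_1-\rho_b)_+$, which tends to zero by dominated convergence. The division by $b$ tends pointwise to the identity. Hence $\pi_C\to\pi_*$ weakly, and $\gamma(\pi_C)\to\delta_*$.

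For large $|C|$ the wall $\pi_C$ has friction, since otherwise it would have $\gamma=\delta=0$. Its creep coefficient is therefore $C$. With $\delta=0$, Eq.~(\ref{key}) gives
\begin{equation}
1+\zeta=\frac{(C-C_0)^2}{\gamma(\pi_C)}=\big(1+o(1)\big)\frac{C^2}{\delta_*}. \label{attain}
\end{equation}
Together with (\ref{upper}) this proves (\ref{sharp}). The minimum exists by compactness. Mixing $\pi_C$ with more specular reflection preserves (\ref{exact}), and hence $C$, while $\alpha$ moves continuously to one. All larger slip lengths thus occur, which completes (iii).

\bigskip

\noindent{\sc Closed Slot:} \ Define
\[
Z=L^{-1}(v_xB-\eta v_y),\qquad U(x)=\frac{p'}{2\eta}\Big[\Big(x-\frac h2\Big)^2-\frac{h^2}{12}\Big].
\]
Substitution shows that the solutions of (\ref{boltz}) symmetric about the midplane are
\[
f=qA+Uv_y-U'B+U''Z+\phi,
\]
with $\phi$ a layer on $(0,h/2)$. The gas velocity is $U+\langle v_y\phi\rangle$, and $U$ has zero mean. With $s=U'(0)$ we have $U_0=U(0)=-sh/6$ and $U''=-2s/h$.

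By (\ref{layer}), $\kappa\,\partial_x\langle v_xZ\phi\rangle=\langle v_y\phi\rangle-(B,\phi^+)$. Integrating this over $(0,h/2)$ shows that the net flux vanishes if and only if
\[
(B_h,\phi^+)=0,\qquad B_h=B-\frac2h\,\Lambda_hZ .
\]
At the wall $\phi^+=f^+-qA+(sh/6)\,v_y+(2s/h)\,Z$. The slot is therefore described by (\ref{wall}) and
\begin{equation}
f^-=\Lambda_h(f^+-qA)-sB_h,\qquad
(B_h,f^+-qA)=-s\Big[\frac h6+\frac2h(B_h,Z)\Big]. \label{slotgas}
\end{equation}

The first equation is that of (\ref{gas}) with $\Lambda_h$ and $B_h$ in place of $\Lambda$ and $B$, and $(B_h,v_y)=1$ still holds. The algebra leading to (\ref{coeff}) and (\ref{key}) applies unchanged, with $\delta$ defined by (\ref{delta}). We mark the resulting coefficients with a subscript $h$. In particular $(B_h,f^+-qA)=\zeta_hs-C_hq$, so for large $h$ there is exactly one solution, and
\begin{equation}
U_0=-\frac{C_h\,q}{1+6\zeta_h/h+O(h^{-2})}, \label{U0}
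\end{equation}
with a remainder that does not depend on the wall.

By (\ref{conv}) and (\ref{G}), $\alpha_h$ and $\gamma_h$ converge to $\alpha$ and $\gamma$ uniformly over all walls. Thus (\ref{near}) and (\ref{upper}) hold for the slot coefficients when $h$ is large, with adjusted $\alpha_1$ and $c_\epsilon$. Since
\[
\frac{\sqrt{\zeta_h}}{1+6\zeta_h/h}\le\sqrt{\frac h{24}},
\]
the upper bound in (\ref{slot}) follows.

For the lower bound take the wall $\pi_C$ with $C=\pm\sqrt{\delta_*h/6}$. The exact solution (\ref{exact}) gives $C_h=C$ and $\delta_h=0$. As in (\ref{attain}), $\zeta_h=(1+o(1))\,h/6$. Then (\ref{U0}) gives $U_0=-(1+o(1))\,Cq/2$, which proves (\ref{slot}).

It remains to bound the departure from the parabola. From (\ref{entropy}) and (\ref{slotgas}),
\[
\big(f^+,\Lambda_h(f^+-qA)\big)\le s\,(B_h,f^+)=sq\,(B_h,A)-s^2\big[h/6+O(h^{-1})\big]\le c\,q^2 .
\]
The Schwarz inequality gives $(f^+,\Lambda_hf^+)\le cq^2$. Since $|s|\le c|q|$ by (\ref{slot}), also $(\phi^+,\Lambda_h\phi^+)\le cq^2$. The function $\langle v_y\phi\rangle$ has zero mean and differs from $\langle v_y\chi\rangle$ by a constant. So (\ref{layer}) gives $\int\langle v_y\phi\rangle^2dx\le cq^2$, which completes (iv).

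\medskip

The bound (\ref{bound}) can be expressed through bulk integrals alone. Using the trial function $(A-C_0v_y)\,e^{-\lambda x}$ in $\mathcal E$ and optimizing over $\lambda$ gives
\[
\delta_0^2\le\kappa\,\langle\Omega L^{-1}\Omega\rangle,\qquad\Omega=v_x(A-C_0v_y).
\]
The proof of (ii) also covers Maxwell molecules with a bounded angular cross section. For them $A$ and $B$ are polynomials, and on the half line the factor $(1-x)_+$ in the trace estimate can be dropped. In three dimensions $A=v_y(w^2-5)/5$ and $C_0=2/5$. The function $\Omega=v_xv_y(w^2-7)/5$ has $\langle\Omega^2\rangle=14/25$ and is an eigenfunction of $L$ with eigenvalue $7/(6\eta)$ \cite{Cerc}. Every wall in that gas therefore obeys
\[
\Big(C-\frac25\Big)^2\le\frac{2\sqrt3}{5}\,\frac{\zeta}{\ell}.
\]

For hard disks and spheres we have characterized $\delta_*$ by a maximum principle but have not evaluated it numerically. Our walls are specified as scattering laws, and we do not propose a material that realizes them. The results also belong to linear response, with the temperature gradient taken to zero before $C$ or $h$ is made large.

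In summary, the law (\ref{law}) holds at every isotropic wall with friction that obeys detailed balance, and its coefficient can be any real number. Large creep requires a slip length proportional to $C^2$, in contrast with the linear amplification known in liquids. The optimal constant is the largest heat flux deficit that a frictionless wall can sustain. In a closed slot the best wall has a slip length of one sixth of the width, and it drives a convection faster than that of any fixed wall by a factor of order $\sqrt{h/\ell}$.

\end{document}
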